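\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfN}{\mathsf{N}}
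\newcommand{\NL}{\mathrm{NL}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}

\title[Section classes of K3 fibrations]{Curve counting in the section classes of K3 fibered Calabi--Yau threefolds via the spherical twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective Calabi--Yau threefold fibered over $\PP^1$ by K3 surfaces with at worst nodes. We prove that, in the curve classes of degree one over the base, the Gromov--Witten and stable pair invariants of $X$ in every genus are determined by those of genus zero. The partition function is the genus zero series times an explicit infinite product. The exponents are the Fourier coefficients of the Noether--Lefschetz modular form divided by the discriminant. This gives the term that follows the Katz--Klemm--Vafa formula in the expansion by base degree. The proof combines wall-crossing with the spherical twist along the fibers.
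\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective threefold with $K_X\cong\O_X$ and $H^1(\O_X)=0$, and let $\pi:X\to\PP^1$ be a fibration by K3 surfaces whose singular fibers have only nodes. Write $F$ for the class of a fiber and $\Lambda=\Pic(X)/\ZZ F$. We assume that $\Lambda$ is primitive in the second cohomology of a smooth fiber. This is automatic if $\pi$ has a section.

Curve classes are taken modulo numerical equivalence. Those with $F\cdot\alpha=0$ form the dual lattice $\Lambda^\vee$. We fix an ample divisor $H$ and write $\alpha>0$ if $\alpha\in\Lambda^\vee$ and $H\cdot\alpha>0$. Let $P_{n,\beta}$ be the stable pair invariants of $X$ \cite{PT}. We sort them by their degree over the base:
\[
\sfZ_d=\sum_{F\cdot\beta=d}\ \sum_{n\in\ZZ}P_{n,\beta}\,(-p)^nq^\beta .
\]

The series $\sfZ_0$ is known. Let $\NL_{h,\alpha}$ be the Noether--Lefschetz numbers of $\pi$ \cite{MP}, and put
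\[
\Omega(k,\alpha)=\sum_{h\ge k}e(h-k)\,\NL_{h,\alpha},\qquad
\sum_{h\ge0}e(h)Q^h=\prod_{m\ge1}(1-Q^m)^{-24}.
\]
These numbers are the Fourier coefficients of a vector valued modular form, namely the Noether--Lefschetz form of $\pi$ divided by the discriminant $\Delta$. The Katz--Klemm--Vafa formula \cite{KKV} and the results recalled in Section~\ref{subsec: known} give
\begin{equation}\label{eqn: Z0}
\sfZ_0=\prod_{\alpha>0}\Big\{\prod_{s\ge1}(1-p^sq^\alpha)^{s\,\Omega(0,\alpha)}
\prod_{r,s\ge1}(1-p^{s-r}q^\alpha)^{(r+s)\,\Omega(rs,\alpha)}\Big\}.
\end{equation}

The main result of this paper is a formula for $\sfZ_1$. Let $N_\beta$ be the Donaldson--Thomas invariant of stable one dimensional sheaves with class $\beta$ and $\chi=1$. This is Katz's genus zero invariant \cite{Katz}. Set
\[
\sfN(q)=\sum_{F\cdot\beta=1}N_\beta\,q^\beta .
\]

\begin{theorem}\label{thm: main}
For every $\pi:X\to\PP^1$ as above,
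\begin{multline*}
\sfZ_1=\frac{-p}{(1-p)^2}\,\sfN(q)\prod_{\alpha>0}\Big\{\prod_{s\ge1}(1-p^sq^\alpha)^{s\,\Omega(0,\alpha)}\\
\cdot\prod_{r,s\ge1}\big((1-p^sq^\alpha)(1-p^{-s}q^\alpha)\big)^{s\,\Omega(rs,\alpha)}\Big\}.
\end{multline*}
\end{theorem}

The quotient $\sfZ_1/\sfZ_0$ counts connected curves. Let $n_{g,\beta}$ be the Gopakumar--Vafa invariants defined by Gromov--Witten theory, and let $p=e^{iu}$.

\begin{corollary}\label{cor: GV}
We have $n_{0,\beta}=N_\beta$ whenever $F\cdot\beta=1$, and
\begin{multline*}
\sum_{F\cdot\beta=1}\sum_{g\ge0}n_{g,\beta}\big(2\sin\tfrac u2\big)^{2g}q^\beta\\
=\sfN(q)\prod_{\alpha>0}\prod_{r,s\ge1}
\left\{\frac{(1-p^sq^\alpha)(1-p^{-s}q^\alpha)}{(1-p^{s-r}q^\alpha)(1-p^{r-s}q^\alpha)}\right\}^{s\,\Omega(rs,\alpha)}.
\end{multline*}
In particular, with $\sigma(k)$ the sum of the divisors of $k$,
\[
\sum_{F\cdot\beta=1}n_{1,\beta}\,q^\beta=\sfN(q)\sum_{\alpha>0}\sum_{k\ge1}k\,\sigma(k)\,\Omega(k,\alpha)\,\frac{q^\alpha}{(1-q^\alpha)^2}.
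\]
\end{corollary}

When the genus zero mirror theorem applies to $X$, it computes $\sfN(q)$, and the corollary then solves the section classes in every genus. As an illustration, take the resolved octic in $\PP(1,1,2,2,2)$, which is fibered by quartic surfaces. Its Noether--Lefschetz form is twice that of a pencil of quartics \cite{MP}. For a fiber class of degree $d$ we have $\Omega(k,\alpha)=c(d^2/8-k)$, and the values of $c$ needed below are
\begin{gather*}
c(-1)=-2,\quad c(0)=168,\quad c(\tfrac18)=640,\quad c(1)=158436,\\
c(\tfrac98)=288384,\quad c(\tfrac{17}8)=17418240.
\end{gather*}
The first row of the following table of invariants $n_{g,(d,1)}$ is taken from \cite{HK}. The corollary produces the other three from it.
\[
\begin{array}{c|rrrrrr}
g\backslash d&0&1&2&3&4&5\\ \hline
0&4&640&72224&7539200&757561520&74132328704\\
1&0&0&0&2560&1047280&224877056\\
2&0&0&0&0&-1232&-2540032\\
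3&0&0&0&0&-24&3840
\end{array}
\]
The genus one row is the mirror symmetry prediction of \cite{CdlO}. B-model tables up to genus four can be found in \cite{HK}.

The model for Theorem~\ref{thm: main} is the work of Bryan and Kool \cite{BK}. They treat the canonical bundle of an elliptic surface, in the classes of degree one over the base curve $B$. Their connected series, defined with unweighted Euler characteristics, is a power of $\eta$ times $\Theta^{-e(B)}$, where
\[
\Theta(p,Q)=(p^{\frac12}-p^{-\frac12})\prod_{k\ge1}\frac{(1-pQ^k)(1-p^{-1}Q^k)}{(1-Q^k)^2}.
\]
Their theta function is visible in our formula. If $f\in\Lambda$ satisfies $f>0$ and $f^2=0$, then the factors of Corollary~\ref{cor: GV} with $\alpha\in\ZZ f$ multiply to $(p^{\frac12}-p^{-\frac12})^2\,\Theta(p,q^f)^{-2}$.

Several other works are close to ours. Toda \cite{TodaK3} expressed the stable pair theory of $\mathrm{K3}\times\CC$ through invariants of sheaves on the K3 surface. Gholampour, Sheshmani and Toda \cite{GST} extended this to the fiber classes of a K3 fibration, and Bouchard et al.\ \cite{BCDDQS} used the result to evaluate the sheaf invariants. We follow Toda's path of stability conditions. Section~\ref{sec: Z0} rederives the results of \cite{GST,BCDDQS} in our notation and contains nothing new. The idea of combining a relative autoequivalence with wall-crossing comes from the work of Oberdieck and Shen on elliptic fibrations \cite{OS}.

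For the product $\mathrm{K3}\times\PP^1$, the reduced theory in degree one was solved by Oberdieck \cite{ObK3}; see also \cite{Nesterov,ObQuot}. The function $\mathbf G=-\Theta^2(p\partial_p)^2\log\Theta$ of those papers reappears here: the exponents in Corollary~\ref{cor: GV} are obtained by pairing the Noether--Lefschetz numbers with $(1-\mathbf G)/(\Theta^2\Delta)$. To our knowledge, no all genus formula outside the fiber classes was known, or conjectured, for a general K3 fibration. We do not evaluate $\sfN(q)$ in general, and we do not determine $\sfZ_d$ for $d\ge2$.

The proof rests on the fact that the spherical twist of a K3 surface carries the structure sheaf $\O_x$ of a point to $I_x[1]$. A stable pair of degree one restricts to $I_x$ on the generic fiber, and a one dimensional sheaf of degree one restricts to $\O_x$. The steps are as follows.
\begin{itemize}
\item Each torsion pair in a category of fiber-supported complexes selects a class of extensions of $I_x[1]$, or of $\O_x$, from the generic fiber to $X$. Changing the torsion pair multiplies their generating series by an explicit factor (Section~\ref{sec: crossing}).
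\item Stable pairs and stable sheaves arise from torsion pairs at large volume. We move both counts to a common Brill--Noether chamber (Section~\ref{sec: BN}).
\item The same computation for the generic object $\O[1]$, compared with \eqref{eqn: Z0}, evaluates all the factors (Section~\ref{sec: Z0}).
\item In the Brill--Noether chamber the relative spherical twist identifies the two counts, up to the factor $(1-p)^{-2}$ (Section~\ref{sec: twist}).
\end{itemize}
The argument needs Proposition~\ref{prop: vertical}, on semistable complexes supported on the fibers. Its proof is independent of the rest and is given in Section~\ref{sec: vertical}.

\section{Notation, conventions, and known results}

\subsection{Fiber classes}\label{subsec: known}
As in \cite{MP,KMPS,BCDDQS}, the Noether--Lefschetz numbers of a nodal fibration are half those of a small resolution of a double cover branched at the singular fibers. The number $\NL_{h,\alpha}$ vanishes unless $2h-2\le\alpha^2$. It depends only on $\alpha^2-2h$ and on $\alpha$ modulo $\Lambda$. Moreover $\NL_{1,0}=-\deg\pi_*\omega_{X/\PP^1}=-2$.

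We use two theorems. The first is the Gromov--Witten/Noether--Lefschetz correspondence \cite{MP,KMPS}, combined with the Katz--Klemm--Vafa formula \cite{KKV}. It states that for $\alpha>0$,
\[
\sum_gn_{g,\alpha}\big(2\sin\tfrac u2\big)^{2g-2}=-\sum_h\NL_{h,\alpha}\,[Q^{h-1}]\frac1{\Theta^2\Delta}.
\]
The second is the Gromov--Witten/pairs correspondence for Calabi--Yau threefolds \cite{Pardon}. It states that the coefficients of $\sum_d\sfZ_d$ are rational functions of $p$, and that
\begin{equation}\label{eqn: MNOP}
\sum_{d\ge0}\sfZ_d=\exp\Big(\sum_{k\ge1}\sum_{g,\beta}\frac{n_{g,\beta}}k\big(2\sin\tfrac{ku}2\big)^{2g-2}q^{k\beta}\Big).
\end{equation}
Formula \eqref{eqn: Z0} follows from these and the classical expansion
\[
\Theta^{-2}=\frac p{(1-p)^2}+\sum_{r,s\ge1}(r+s)\,p^{s-r}Q^{rs}.
\]

\subsection{Vertical objects}
Let $X_\eta$ be the generic fiber, defined over $K=\CC(\PP^1)$. A complex is \textbf{vertical} if its restriction to $X_\eta$ is zero. Let $\cV\subset D^b(X)$ be the category of vertical complexes. For $V\in\cV$ we write
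\[
\ch(V)=(0,\ rF,\ \alpha,\ s-r)
\]
and call $\gamma=(r,\alpha,s)$ the \textbf{class} of $V$. Then $\chi(V)=r+s$, and the Euler form vanishes on $\cV$. For any complex $E$ put $\delta(E)=H\cdot\ch_2(E)$ and $n(E)=\ch_3(E)$. Let $a=H^2\cdot F$. A vertical sheaf of pure dimension two has slope $\mu=\delta/r$. For a sheaf $G$ we write $G_{\le1}$ for its largest subsheaf of dimension at most one. We abbreviate Harder--Narasimhan to HN.

If $r>0$, or if $r=0$ and $\alpha>0$, let $J(r,\alpha,s)$ be the Joyce--Song invariant \cite{JS} of Gieseker semistable sheaves of that class. For $r<0$ we define $J(r,\alpha,s)=J(-r,\alpha,-s)$.

The following inequality is proved in the appendix.

\begin{lemma}\label{lem: Bogomolov}
Let $A$ be a vertical sheaf of pure dimension two.
\begin{enumerate}
\item If $A$ is $\mu$-semistable, then $s\le\delta^2/(2ar)+r$. If $\delta=0$, equality holds only when $A=\pi^*G$ for a torsion sheaf $G$ on $\PP^1$.
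\item If the HN slopes of $A$ are all positive or all negative, then $s\le2\delta^2$.
\end{enumerate}
\end{lemma}

Let $\cP\subset\Coh X$ consist of the sheaves $G$ such that $G/G_{\le1}$ is vertical with positive HN slopes, or zero. This is a torsion class. Let $\cN$ be its right orthogonal, and put
\[
\cA=\langle\cN[1],\cP\rangle,\qquad\cB=\cA\cap\cV .
\]
We write $\cP_v$ and $\cN_v$ for the vertical sheaves in $\cP$ and $\cN$. Thus $\cN_v$ consists of the vertical sheaves of pure dimension two with HN slopes $\le0$.

On $X_\eta$, sheaves in $\cP$ become zero dimensional, and sheaves in $\cN$ have no zero dimensional subsheaf. So restriction to $X_\eta$ is exact for $\cA$ and the corresponding tilt of $\Coh X_\eta$. It follows that $\cB$ is a Serre subcategory of $\cA$ and the heart of a bounded t-structure on $\cV$.

We have $\delta\ge0$ on $\cB$. Let $\cB_0$ be the subcategory where $\delta=0$. An object of $\cB_0$ is an extension of a zero dimensional sheaf by $A[1]$, with $A$ semistable of slope zero. By Lemma~\ref{lem: Bogomolov}, on $\cB_0$ we have $r\le0$ and $n\ge0$, and $n$ vanishes exactly on the Serre subcategory
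\[
\cS=\{\pi^*G[1]\ :\ G\text{ a torsion sheaf on }\PP^1\}.
\]

For real $t\ge1$ define
\[
f_t=s-tr,\qquad\nu_t=f_t/\delta,
\]
with $\nu_t=+\infty$ on $\cB_0$. On $\cB_0$ we have $f_t\ge0$, with strict inequality on nonzero objects if $t>1$. The category $\cB$ is noetherian by Lemma~\ref{lem: noetherian} below, and $\delta$ is integral. So HN filtrations for $\nu_t$ exist, by the usual argument \cite{BrK3,BMT}. A semistable object with $\delta>0$ has no nonzero subobject in $\cB_0$.

\begin{proposition}\label{prop: vertical}
\begin{enumerate}
\item Let $V$ be $\nu_t$-semistable of slope $\nu$, with $\delta=\delta(V)>0$ and $t\ge1$. Put $A=H^{-1}(V)$ and $T=H^0(V)/H^0(V)_{\le1}$. Then
\[
t\,r(A)\le2\delta^2+\max(\nu,0)\,\delta,\qquad t\,r(T)\le2\delta^2+|\nu|\,\delta .
\]
If $\delta$ and $|\nu|$ are bounded and $t\ge1$ is arbitrary, these objects form a bounded family.
\item For $t>1$, the $\nu_t$-semistable objects of a class $\gamma$ with $\delta>0$ form a constructible set. If $r\neq0$, their generalized Donaldson--Thomas invariant is $J(\gamma)$.
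\end{enumerate}
\end{proposition}

\subsection{Pairs}
We say that $E\in D^b(X)$ has \textbf{type} $0$, $1$, or $\pt$ if its restriction to $X_\eta$ is isomorphic to $\O[1]$, $I_x[1]$, or $\O_x$ respectively, for some $x\in X_\eta(K)$. The fibers of $\pi$ are integral and linearly equivalent, so $\ch_1(E)=kF$ for some $k\in\ZZ$. Write $\beta=\ch_2(E)$ and $n=n(E)$. The following table defines an integer $m(E)$. For a vertical class $\gamma=(r,\alpha,s)$, it also lists the change $m(\gamma)$ in $m$ when $\gamma$ is added to the class of $E$, and the Euler form $\chi(\gamma)=\chi(\gamma,E)$.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\ch(E)&m(E)&m(\gamma)&\chi(\gamma)\\ \hline
0&(-1,kF,\beta,n)&n&s-r&r+s\\
1&(-1,kF,\beta,n)&n+k&s&s\\
\pt&(0,kF,\beta,n)&1-k&-r&-r
\end{array}
\]
In each type $\chi(\gamma)\equiv m(\gamma)\pmod2$. Also, $(\beta,m)$ determines $\ch(E)$ up to tensoring by a power of $\O(F)$.

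If $E\in\cA$ has one of these types, then $\delta(E)\ge0$. For type $\pt$ this is clear. For types $0$ and $1$, the object $E$ is an extension of objects of $\cB$ and one object $I_C(jF)[1]$ with $\dim C\le1$, and the latter has $\delta=H\cdot C$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem: noetherian}
If $E\in\cA$ is vertical or has one of the three types, then every ascending chain of vertical subobjects of $E$ stabilizes.
\end{lemma}

In particular, every subcategory of $\cB$ closed under quotients and extensions is a torsion class.

We have $\pi^!G=\pi^*G(2F)[2]$, and $\pi^*G\in\cN$ for every coherent sheaf $G$ on $\PP^1$. By duality $R^2\pi_*$ vanishes on $\cP$. Hence for $E\in\cA$ the complex $R\pi_*E$ lies in degrees $-1,0,1$, and
\begin{equation}\label{eqn: adjunction}
\Hom(E,\pi^*G[1])=\Hom(R^1\pi_*E,\,G(-2)).
\end{equation}
If $E$ is vertical or of type $\pt$, then $R^1\pi_*E$ has finite length. So the quotients of $E$ in $\cS$ have bounded length.

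The following definition is adapted from \cite{BCR}.

\begin{definition}
Let $(\cT,\cF)$ be a torsion pair in $\cB$. A \textbf{$\cT$-pair} is an object $E\in\cA$ of one of the three types such that $\Hom(\cT,E)=0=\Hom(E,\cF)$.
\end{definition}

\begin{lemma}\label{lem: intrinsic}
Let $\cH=\langle\cF[1],\cT\rangle$. An object $E\in D^b(X)$ of one of the three types is a $\cT$-pair if and only if
\[
\Hom(\cH[i],E)=0\ \text{ for }i\ge0,\qquad\Hom(E,\cH[i])=0\ \text{ for }i<0.
\]
A $\cT$-pair has $\End(E)=\CC$.
\end{lemma}

\begin{proof}
For $E\in\cA$ the two conditions are visibly equivalent. Suppose the displayed vanishing holds. The cohomology objects $H^i_\cA(E)$ with $i\ne0$ are vertical, and $\cB\subset\langle\cH,\cH[-1]\rangle$. A nonzero lowest one with $i<0$ would violate the first vanishing. A nonzero highest one with $i>0$ would violate the second. So $E\in\cA$.

An endomorphism of a pair that vanishes on $X_\eta$ has vertical image. This image lies in $\cT$ as a quotient and in $\cF$ as a subobject, so it is zero. Thus $\End(E)$ is a finite dimensional subalgebra of $K$, and equals $\CC$.
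\end{proof}

From now on we fix a bound $D$. \emph{We consider only objects with $\delta\le D$, and we discard all terms $q^\beta$ with $H\cdot\beta>D$.} This is harmless, because vertical subquotients of these objects again have $\delta\le D$, and $D$ is arbitrary.

Let $\mathfrak M$ be the stack of complexes with no negative self-extensions, and let $\nu_{\mathfrak M}$ be its Behrend function. Tensoring by $\O(F)$ fixes every vertical object, so it preserves $\cT$-pairs. We call $\cT$ \textbf{admissible} for a type $\ast$ if, for each $M$, the $\cT$-pairs of type $\ast$ with $m\le M$ form a bounded constructible set up to this action. In that case we put
\[
\sfZ^\ast(\cT)=\sum_{\beta,m}e\big(\cM_{\beta,m},-\nu_{\mathfrak M}\big)\,(-p)^mq^\beta .
\]
Here $\cM_{\beta,m}$ is the set of $\cT$-pairs with any one Chern character having invariants $(\beta,m)$. If this set is open in $\mathfrak M$, then $-\nu_{\mathfrak M}$ is the Behrend function of its coarse space. If that space is also projective, the coefficient is the usual virtual count \cite{Behrend}.

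\section{Crossing between torsion pairs}\label{sec: crossing}

The objects of $\cA$ form an open substack of $\mathfrak M$ (see the appendix), so $\cA$ has a motivic Hall algebra. We write products with the subobject on the left, and we use two facts.

First, integration against $\nu_{\mathfrak M}$ is a Poisson homomorphism from the semiclassical Hall algebra to the torus with bracket
\[
\{c_v,c_w\}=(-1)^{\chi(v,w)}\chi(v,w)\,c_{v+w}.
\]
This is \cite[\S2]{TodaHall}, which builds on \cite{JS,BrHall}.

Second, let $\cC$ be the category of semistable objects of a fixed slope, and suppose it is constructible and bounded in each class. Then $(\LL-1)\log1_\cC$ is regular, by Joyce's no-poles theorem \cite{Joyce}. By definition, the coefficients of its integral are the negatives of the generalized Donaldson--Thomas invariants of $\cC$.

Let $\cT\subset\cT'$ be torsion classes in $\cB$, with free classes $\cF\supset\cF'$, and put $\cW=\cT'\cap\cF$. We need three situations. In the first two we also require that $\cF\cap\cB_0=0$.
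\begin{itemize}
\item[(W1)] For some $t>1$, the category $\cW$ is the extension closure of the $\nu_t$-semistable objects with class in a finite set $\Gamma$. It contains their Jordan--H\"older factors, and each class in $\Gamma$ has $r\neq0$ or $r=s=0$.
\item[(W2)] The type is $0$ or $1$, and $\cW$ consists of the vertical pure one dimensional sheaves whose HN factors have $\chi>0$. Here $\Gamma=\{(0,\alpha,s):\alpha>0,\ s>0\}$.
\item[(W3)] The type is $\pt$ and $\cW=\cS$. Here $\Gamma=\{(-k,0,-k):k\ge1\}$.
\end{itemize}

\begin{proposition}\label{prop: crossing}
In each of these situations $\cT$ is admissible if and only if $\cT'$ is, and then
\[
\sfZ^\ast(\cT)=\sfZ^\ast(\cT')\exp\Big(-\sum_{\gamma\in\Gamma}\chi(\gamma)J(\gamma)\,p^{m(\gamma)}q^\alpha\Big).
\]
\end{proposition}

\begin{proof}
Let $\cM$ and $\cM'$ be the sets of $\cT$-pairs and $\cT'$-pairs of type $\ast$. Let $\cL$ be the set of $E\in\cA$ of type $\ast$ with $\Hom(\cT,E)=0=\Hom(E,\cF')$. It contains $\cM$ and $\cM'$, and it is stable under extension by $\cW$ on either side.

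Let $E\in\cL$. By Lemma~\ref{lem: noetherian}, $E$ has a largest subobject $W$ in $\cT'$. Then $W\in\cW$ and $E/W\in\cM'$.

Dually, every quotient of $E$ in $\cF$ lies in $\cW$. Any two such quotients are dominated by a third, the image of $E$ in their direct sum. In (W1) and (W2), a strictly larger quotient has larger $\delta$, and $\delta$ is bounded by $\delta(E)$. In (W3), the length of the quotient is bounded by \eqref{eqn: adjunction}. So there is a largest such quotient, and its kernel lies in $\cM$.

Both decompositions are unique, since $\Hom(\cW,\cM')=0=\Hom(\cM,\cW)$. Therefore
\begin{equation}\label{eqn: Hall}
1_\cW*1_{\cM'}=1_\cL=1_\cM*1_\cW .
\end{equation}

For each $M$, the objects of $\cW$ with $m(\gamma)\le M$ form a bounded constructible set. So if one of $\cT,\cT'$ is admissible, each class has finitely many decompositions on the corresponding side of \eqref{eqn: Hall}. Then $\cL$ is bounded and constructible in each range $m\le M$, up to $\O(F)$. Inside $\cL$, the set $\cM$ is cut out by $\Hom(E,W)=0$, and $\cM'$ by $\Hom(W,E)=0$. In both conditions $W$ need only run over a bounded constructible subset of $\cW$. Hence both sets are constructible, and both torsion classes are admissible.

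By HN filtrations, $1_\cW$ is an ordered product of elements $1_\cC$, one for each slope. So \eqref{eqn: Hall} obtains $1_\cM$ from $1_{\cM'}$ by applying the operators $\exp(\operatorname{ad}\log1_\cC)$ in turn. The element $(\LL-1)1_{\cM'}$ is regular because pairs are simple.

Now integrate. The Euler form $\chi(\gamma,E)$ depends only on $\gamma$ and the type of $E$. So each operator becomes multiplication by
\[
\exp\Big(-\sum_\gamma(-1)^{\chi(\gamma)}\chi(\gamma)J(\gamma)\,(-p)^{m(\gamma)}q^\alpha\Big),
\]
where the sum runs over the classes of $\cC$. In (W1) we have used Proposition~\ref{prop: vertical}(2); the classes with $r=s=0$ have $\chi(\gamma)=0$ and do not contribute. In (W3) we have used that $\cS[-1]$ consists of the Gieseker semistable sheaves of the classes $(k,0,k)$, by Lemma~\ref{lem: Bogomolov}. The signs cancel because $\chi(\gamma)\equiv m(\gamma)\pmod 2$.
\end{proof}

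For $\gamma=(r,\alpha,s)$ we use the shorthand
\[
[\gamma;j]=\exp\big(-J(\gamma)\,p^jq^\alpha\big).
\]
Products of these symbols always run over all $\alpha>0$.

\section{Reduction to the Brill--Noether chamber}\label{sec: BN}

\subsection{The large volume chambers}
Let $\cT_\PT$ be the torsion class generated by $\cN_v[1]$ and the zero dimensional sheaves. Let $\cT_\infty$ be generated by $\cN_v[1]$ and the vertical sheaves of dimension $\le1$ all of whose nonzero quotients have $\chi>0$. The corresponding free classes are
\begin{align*}
\cF_\PT&=\{V\in\cP_v:V\text{ has no zero dimensional subsheaf}\},\\
\cF_\infty&=\{V\in\cP_v:\chi(G)\le0\text{ for every subsheaf }G\subset V_{\le1}\}.
\end{align*}

\begin{lemma}\label{lem: endpoints}
The class $\cT_\infty$ is admissible for all three types, and
\[
\sfZ^\pt(\cT_\infty)=-p\,\sfN(q),\qquad
\sfZ_d=\sfZ^d(\cT_\infty)\prod_{r=0,\,s>0}[\gamma;s]^s\quad(d=0,1).
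\]
\end{lemma}

\begin{proof}
Let $E$ be a $\cT_\infty$-pair of type $\pt$. The subobject $H^{-1}(E)[1]$ lies in $\cT_\infty$, so $E$ is a sheaf. The quotient $E/E_{\le1}$ lies in $\cF_\infty$, so $E$ is one dimensional and $m(E)=1$. For such a sheaf, the pair condition says that vertical subsheaves have $\chi\le0$ and nonzero vertical quotients have $\chi>0$.

After tensoring by a power of $\O(F)$ we may assume $\chi(E)=1$. Since $F\cdot\beta=1$, every subsheaf of $E$ is vertical or has vertical quotient. So the pair condition says that every proper subsheaf has $\chi\le0$. This is stability, which proves the first formula.

Next let $E\in\cA$ have type $0$ or $1$. It is a $\cT_\PT$-pair if and only if $H^{-1}(E)$ is torsion free, $H^0(E)$ is zero dimensional, and $\Hom(\O_y,E)=0$ for all closed points $y$. Normalize so that $k=0$. By \cite[Lemma~3.11]{TodaDTPT}, these conditions say that $E[-1]$ is the complex of a stable pair. So $\cT_\PT$ is admissible and $\sfZ^d(\cT_\PT)=\sfZ_d$. The inclusion $\cT_\PT\subset\cT_\infty$ is of kind (W2), and Proposition~\ref{prop: crossing} gives the second formula.
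\end{proof}

\subsection{Varying $t$}
Let $(\cT_t,\cF_t)$ be the torsion pair of objects whose HN slopes for $\nu_t$ are $>0$ and $\le0$ respectively. Let $(\cT_t^\ge,\cF_t^<)$ be the one with slopes $\ge0$ and $<0$. Since $f_1=n$, at $t=1$ we obtain the \textbf{Brill--Noether torsion pair}
\begin{align*}
\cT_\BN=\cT_1^\ge&=\{V:\text{all quotients have }n\ge0\},\\
\cF_\BN=\cF_1^<&=\{V:\text{all nonzero subobjects have }n<0\}.
\end{align*}

\begin{lemma}\label{lem: large t}
For $t>2D^2$ we have $\cT_t=\cT_\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: vertical}(1), a $\nu_t$-semistable object of slope $\le0$ is a sheaf. Its subsheaves of dimension $\le1$ have $\chi=f_t\le0$. So $\cF_t\subset\cF_\infty$.

It remains to show that any $V\in\cT_t\cap\cF_\infty$ is zero. If $T=V/V_{\le1}$ were nonzero, Lemma~\ref{lem: Bogomolov} would give $0<f_t(T)\le2D^2-t$. So $\dim V\le1$. Then $f_t(V)=\chi(V)\le0$, and $V=0$.
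\end{proof}

\begin{lemma}\label{lem: local}
Let $t_0\ge1$, and let $t>1$ be sufficiently close to $t_0$ but different from it. Then $\cT_t\subset\cT^\ge_{t_0}$. This inclusion is of kind (W1), where $\Gamma$ consists of the classes of $\nu_t$-semistable objects with
\[
\delta>0,\qquad s=t_0r,\qquad r(t-t_0)\ge0 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: vertical}(1), only finitely many classes contain a $\nu_w$-semistable object of slope zero for some $w\ge1$. So there is an interval $I$ around $t_0$ with the following property: for $w\in I\setminus\{t_0\}$, every such object has $r=s=0$. We prove two claims, each by induction on $\delta$ and for all $t\in I\setminus\{t_0\}$ with $t>1$ at once.

\emph{Claim 1: $\cT_t\cap\cF^<_{t_0}=0$.} A nonzero object $V$ of this intersection has $f_t(V)>0>f_{t_0}(V)$. So $f_w(V)=0$ for some $w$ strictly between $t$ and $t_0$. By the choice of $I$, the object $V$ is not $\nu_w$-semistable. Hence there is an exact sequence
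\begin{equation}\label{eqn: AVB}
0\to A\to V\to B\to0,\qquad 0\ne A\in\cT_w,\quad0\ne B\in\cF_w .
\end{equation}
Then $A\in\cT_w\cap\cF^<_{t_0}$ and $\delta(A)<\delta(V)$, which contradicts the induction hypothesis. This proves Claim 1, and with it $\cT_t\subset\cT^\ge_{t_0}$.

\emph{Claim 2: $f_{t_0}$ vanishes on $\cW=\cT^\ge_{t_0}\cap\cF_t$.} Otherwise some $V\in\cW$ has $f_{t_0}(V)>0\ge f_t(V)$. As before we find $w\in I\setminus\{t_0\}$ and a sequence \eqref{eqn: AVB}. By Claim 1 we have $A\in\cT^\ge_{t_0}\cap\cF_t$, and clearly $B\in\cT^\ge_{t_0}\cap\cF_w$. Both have positive $\delta$, so both have smaller $\delta$ than $V$. By induction $f_{t_0}(A)=f_{t_0}(B)=0$, a contradiction.

A quotient of an object of $\cW$ that lies in $\cF_t$ lies in $\cW$. By Claim 2, all HN and Jordan--H\"older factors of an object of $\cW$ therefore have $f_{t_0}=0$. They also have $f_t=-r(t-t_0)\le0$, so their classes lie in $\Gamma$.

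Conversely, let $V$ be $\nu_t$-semistable with class in $\Gamma$. Its largest subobject in $\cT^\ge_{t_0}$ lies in $\cW$. So the quotient has $f_{t_0}=0$ and lies in $\cF^<_{t_0}$, and hence vanishes. Thus $V\in\cW$. Finally, $V$ is $\nu_{t_0}$-semistable of slope zero, so $\Gamma$ is finite.
\end{proof}

\begin{proposition}\label{prop: BN}
The class $\cT_\BN$ is admissible for all three types, and
\begin{align*}
\sfZ^0(\cT_\infty)&=\sfZ^0(\cT_\BN)\prod_{s\ge r>0}[\gamma;s-r]^{r+s}\prod_{s>r>0}[\gamma;r-s]^{r+s},\\
\sfZ^1(\cT_\infty)&=\sfZ^1(\cT_\BN)\prod_{s\ge r>0}[\gamma;s]^{s}\prod_{s>r>0}[\gamma;-s]^{s},\\
\sfZ^\pt(\cT_\infty)&=\sfZ^\pt(\cT_\BN)\prod_{s\ge r>0}[\gamma;-r]^{-r}\prod_{s>r>0}[\gamma;r]^{-r}.
\end{align*}
\end{proposition}

\begin{proof}
Cover $[1,2D^2+1]$ by finitely many of the intervals of Lemma~\ref{lem: local}, and apply Proposition~\ref{prop: crossing} in each. Admissibility propagates from $\cT_\infty$, by Lemma~\ref{lem: large t}.

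Write $\mathsf E(\gamma)=[\gamma;m(\gamma)]^{\chi(\gamma)}$. For $t$ slightly larger than $1$ we get
\[
\sfZ^\ast(\cT_t)=\sfZ^\ast(\cT_\BN)\prod_{s=r>0}\mathsf E(\gamma).
\]
When $t$ increases through $t_0>1$, the series $\sfZ^\ast(\cT_t)$ is multiplied by
\[
\prod_{s=t_0r,\ r>0}\mathsf E(\gamma)\ \prod_{s=t_0r,\ r<0}\mathsf E(\gamma)^{-1}.
\]
By Proposition~\ref{prop: vertical}, $J(\gamma)=0$ when $r\neq0$ and $s/r>2D^2$. So the total product runs over all $t_0>1$. Now substitute the values of $m(\gamma)$ and $\chi(\gamma)$ from the table, and use $J(-r,\alpha,-s)=J(r,\alpha,s)$.
\end{proof}

\section{The case of $\sfZ_0$}\label{sec: Z0}

\begin{lemma}\label{lem: type zero}
The $\cT_\BN$-pairs of type $0$ are the objects $\O(jF)[1]$. In particular $\sfZ^0(\cT_\BN)=1$.
\end{lemma}

\begin{proof}
Let $E$ be such a pair, and let $\cH=\langle\cF_\BN[1],\cT_\BN\rangle$. For a fiber $F_y$, the cone $E_y$ of $E(-F_y)\to E$ is vertical. By Lemma~\ref{lem: intrinsic}, applied to $E$ and $E(-F_y)$, we have $\Hom(\cH[i],E_y)=0$ for $i>0$ and $\Hom(E_y,\cH[i])=0$ for $i<0$. Hence $E_y\in\cH$.

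The class of $E_y$ is $(-1,0,-1)$, so $n(E_y)=0$. Since $n>0$ on nonzero objects of $\cF_\BN[1]$, this forces $E_y\in\cT_\BN$. Then $E_y\in\cS$, and so $E_y=\O_{F_y}[1]$. Thus $E[-1]$ is a line bundle that is trivial on every fiber.

Conversely, $\Hom(\cB,\O_X[1])=0$, because $\O_X$ is torsion free and $\Ext^1(V,\O_X)=H^2(V)^\vee=0$ for $V\in\cP_v$. For $V\in\cF_\BN$ we have $\Hom(\O_X[1],V)=0$, because $H^{-1}(V)$ has negative HN slopes and so has no sections. Finally, $\O_X$ is rigid and contributes $1$.
\end{proof}

Lemmas~\ref{lem: endpoints} and \ref{lem: type zero} and Proposition~\ref{prop: BN} give the formula of \cite{GST}:
\begin{equation}\label{eqn: GST}
\sfZ_0=\prod_{s\ge r\ge0,\ s>0}[\gamma;s-r]^{r+s}\prod_{s>r>0}[\gamma;r-s]^{r+s}.
\end{equation}
The following evaluation is due to \cite{BCDDQS}. We include a short proof.

\begin{proposition}\label{prop: J}
If $r>0$, or if $r=0$ and $\alpha>0$, then
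\[
J(r,\alpha,s)=\sum_{j\mid(r,\alpha,s)}\frac1{j^2}\,\Omega\Big(\frac{rs}{j^2},\frac\alpha j\Big).
\]
In particular $J(r,\alpha,s)=J(s,\alpha,r)$ for $r,s>0$, and $J(k,0,k)=-2/k^2$.
\end{proposition}

Here $\Omega(k,\alpha)$ is defined for all $k\in\ZZ$ by the formula of the introduction.

\begin{proof}
Let $J'$ be the right hand side, and put $K(\gamma)=J(\gamma)-J'(\gamma)$. Both \eqref{eqn: Z0} and \eqref{eqn: GST} hold for every $D$. Comparing the coefficients of $p^nq^\alpha$ in their logarithms gives
\begin{equation}\label{eqn: compare}
\sum_{r\ge0}(n+2r)\,K(r,\alpha,r+n)=0\qquad(n>0,\ \alpha>0).
\end{equation}

Both $J$ and $J'$ are invariant under tensoring by $\O(H)$, which acts by
\[
(r,\alpha,s)\mapsto(r,\ \alpha+rH,\ s+\delta+ra/2).
\]
For $r>0$, both vanish unless $r(s-r)\le\delta^2/2a$. For $J$ this is Lemma~\ref{lem: Bogomolov}. For $J'$ it holds because $\Omega(k,\alpha)\ne0$ implies $2k-2\le\alpha^2\le\delta^2/a$.

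We show $K(r,\alpha,s)=0$ by induction on $r$. Tensor by $\O(lH)$ with $l\gg0$. If $r=0$, then $\delta$ is unchanged and $n=s-r$ tends to infinity. If $r>0$, then $n\sim ral^2/2$ and $\delta^2/2a\sim r^2al^2/2$. In both cases $\delta^2/(2an)$ tends to $r$. So for large $l$ the terms of \eqref{eqn: compare} of rank greater than $r$ vanish. The terms of smaller rank vanish by induction, and the claim follows.

The last formula uses $\Omega(1,0)=\NL_{1,0}=-2$ and $\Omega(k,0)=0$ for $k>1$.
\end{proof}

\section{Reduction to one dimensional sheaves}\label{sec: twist}

\subsection{The spherical twist}
We have $R\pi_*\O_X=\O\oplus\O(-2)[-2]$. So $\pi^*$ is a spherical functor, and the triangle
\[
\pi^*R\pi_*E\to E\to\Phi(E)
\]
defines an autoequivalence $\Phi$ of $D^b(X)$ \cite{Horja,Addington}. It commutes with $\otimes\,\O(F)$, preserves $\cV$, and satisfies $\Phi(\cS)=\cS[-1]$.

On $X_\eta$ the functor $\Phi$ is the twist by $\O$. So $E$ has type $\pt$ if and only if $\Phi(E)$ has type $1$. If $\ch(E)=(0,kF,\beta,n)$, then $R\pi_*E$ has rank one and degree $n+2k-1$. Hence
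\[
\ch\Phi(E)=\big(-1,\ (1-n-k)F,\ \beta,\ n\big).
\]
Thus $\Phi$ preserves $\beta$ and $m$.

Consider the torsion class
\[
\cT_\flat=\{V\in\cT_\BN:\Hom(V,\cS)=0\}
\]
and its free class $\cF_\flat$. By \eqref{eqn: adjunction}, each $V\in\cT_\BN$ has a largest quotient in $\cS$. Its kernel lies in $\cT_\flat$, because $n$ vanishes on $\cS$. It follows that $\cT_\BN\cap\cF_\flat=\cS$. It also follows that $\cF_\flat$ is the extension closure of $\cS$ and $\cF_\BN$.

\begin{proposition}\label{prop: twist}
We have $\Phi\langle\cF_\flat[1],\cT_\flat\rangle=\langle\cF_\BN[1],\cT_\BN\rangle$.
\end{proposition}

\begin{proof}
Both sides are hearts of bounded t-structures on $\cV$. So it suffices to show that the left side is contained in the right side, which we call $\cH$.

Let $V\in\cB$, and put $S^i=\pi^*(R^i\pi_*V)[1]\in\cS$. Taking cohomology with respect to $\cB$ gives an exact sequence and an isomorphism
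\begin{gather*}
0\to H^{-1}_\cB(\Phi V)\to S^{-1}\to V\to H^0_\cB(\Phi V)\to S^0\to0,\\
H^1_\cB(\Phi V)\cong S^1 .
\end{gather*}
The other cohomology objects vanish. For $j\ge0$ we have
\begin{equation}\label{eqn: no S}
\Hom(\cS[j],\Phi V)=\Hom(\cS[j+1],V)=0 .
\end{equation}
The object $H^{-1}_\cB(\Phi V)$ lies in $\cS$, so it vanishes by \eqref{eqn: no S} with $j=1$. We now check the three kinds of generators.

If $V\in\cT_\flat$, then $S^1=0$ by \eqref{eqn: adjunction}. So $\Phi V$ is an extension of $S^0$ by a quotient of $V$, and it lies in $\cT_\BN$.

If $V\in\cS$, then $\Phi(V[1])\in\cS\subset\cT_\BN$.

If $V\in\cF_\BN$, then $S^{-1}=0$, and $H^0_\cB(\Phi V)$ is an extension of $S^0$ by $V$. By \eqref{eqn: no S} with $j=0$ it has no nonzero subobject in $\cS$. So each of its nonzero subobjects meets $V$, and therefore has $n<0$. Thus $H^0_\cB(\Phi V)\in\cF_\BN$. Since $S^1\in\cT_\BN$, we conclude that $\Phi(V[1])\in\cH$.
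\end{proof}

\begin{corollary}\label{cor: twist}
We have $\sfZ^1(\cT_\BN)=(1-p)^{-2}\,\sfZ^\pt(\cT_\BN)$.
\end{corollary}

\begin{proof}
The inclusion $\cT_\flat\subset\cT_\BN$ is of kind (W3). The class $(-k,0,-k)$ has $\chi(\gamma)=m(\gamma)=k$, and $J(\gamma)=-2/k^2$ by Proposition~\ref{prop: J}. So
\[
\sfZ^\pt(\cT_\flat)=\sfZ^\pt(\cT_\BN)\exp\Big(2\sum_{k\ge1}\frac{p^k}k\Big)=(1-p)^{-2}\,\sfZ^\pt(\cT_\BN).
\]
By Proposition~\ref{prop: twist} and Lemma~\ref{lem: intrinsic}, $\Phi$ maps the $\cT_\flat$-pairs of type $\pt$ bijectively to the $\cT_\BN$-pairs of type $1$. It induces an automorphism of $\mathfrak M$, so it preserves the Behrend function. Hence $\sfZ^\pt(\cT_\flat)=\sfZ^1(\cT_\BN)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main} and Corollary~\ref{cor: GV}}
Combining Lemma~\ref{lem: endpoints}, Proposition~\ref{prop: BN} and Corollary~\ref{cor: twist}, we find
\begin{align*}
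\sfZ_1=\frac{-p\,\sfN(q)}{(1-p)^2}&\prod_{s\ge r\ge0,\ s>0}[\gamma;s]^s\prod_{s>r>0}[\gamma;-s]^s\\
\cdot&\prod_{s>r>0}[\gamma;r]^r\prod_{s\ge r>0}[\gamma;-r]^r .
\end{align*}
In the second line we exchange the names of $r$ and $s$, using the symmetry in Proposition~\ref{prop: J}. The four products become
\[
\prod_{r\ge0,\ s>0}[\gamma;s]^s\prod_{r,s>0}[\gamma;-s]^s .
\]
Now insert the formula for $J$. For a fixed class $(r,\alpha,s)$, its multiples $j(r,\alpha,s)$ contribute
\[
\exp\Big(-\sum_{j\ge1}\frac{js}{j^2}\,\Omega(rs,\alpha)\,(p^{\pm s}q^\alpha)^j\Big)=(1-p^{\pm s}q^\alpha)^{s\,\Omega(rs,\alpha)}.
\]
Since $D$ was arbitrary, this proves Theorem~\ref{thm: main}.

A class of degree one is not a proper multiple of another class. So \eqref{eqn: MNOP} gives
\[
\frac{\sfZ_1}{\sfZ_0}=\sum_{F\cdot\beta=1}\sum_gn_{g,\beta}\big(2\sin\tfrac u2\big)^{2g-2}q^\beta .
\]
We have $(2\sin\frac u2)^{-2}=-p/(1-p)^2$. By symmetry in $r$ and $s$, the second product in \eqref{eqn: Z0} equals
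\[
\prod_{r,s\ge1}\big((1-p^{s-r}q^\alpha)(1-p^{r-s}q^\alpha)\big)^{s\,\Omega(rs,\alpha)}.
\]
Dividing Theorem~\ref{thm: main} by \eqref{eqn: Z0} gives the product formula of Corollary~\ref{cor: GV}. At $u=0$ the product is $1$, so $n_{0,\beta}=N_\beta$. The genus one formula is the coefficient of $u^2$. It follows from
\[
\log\big((1-p^jx)(1-p^{-j}x)\big)=2\log(1-x)+\frac{j^2u^2x}{(1-x)^2}+O(u^4)
\]
and $\sum_{rs=k}s\,\big(s^2-(s-r)^2\big)=k\,\sigma(k)$. \qed

\section{Boundedness and invariance}\label{sec: vertical}

In this section we prove Proposition~\ref{prop: vertical}. The strategy is the one familiar from smooth K3 surfaces \cite{BrK3,TodaK3}. We give the details because our objects live on thickened and singular fibers. We use that pure sheaves with fixed Hilbert polynomial and bounded maximal slope form a bounded family \cite[Theorem~3.3.7]{HL}.

\subsection{Boundedness}
Let $V$, $A$ and $T$ be as in part (1), and put $U=H^0(V)_{\le1}$. The sheaf $A$ has negative HN slopes, since a subsheaf of slope zero would give a subobject of $V$ in $\cB_0$. Lemma~\ref{lem: Bogomolov} gives $s(A),s(T)\le2\delta^2$.

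Apply semistability to the subobject $A[1]$ and the quotient $T$:
\[
t\,r(A)\le s(A)+\nu\,\delta(A[1]),\qquad t\,r(T)\le s(T)-\nu\,\delta(T).
\]
These give the two stated inequalities, and also $s(A),s(T)\ge-|\nu|\delta$. The HN slopes of $A$ and $T$ are at most $\delta$. So $A$ and $T$ lie in bounded families.

For a subsheaf $G\subset U$, apply semistability to the preimage of $G$ in $V$. This gives
\[
\chi(G)\le|\nu|\delta+f_t(A)\le|\nu|\delta+2\delta^2 .
\]
On the other hand,
\[
\chi(U)=f_t(V)+f_t(A)-f_t(T)\ge-2|\nu|\delta-2\delta^2 .
\]
So $U$ lies in a bounded family as well. None of these bounds depends on $t$, which proves part (1).

\subsection{Constructibility}

\begin{lemma}\label{lem: slopes}
Let $V$ range over a bounded family in $\cB$, and let $t$ range over a bounded subset of $[1,\infty)$. Then $f_t$ is bounded below on the quotients of $V$. Consequently the $\nu_t$-HN factors of $V$ with $\delta>0$ lie in a bounded family.
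\end{lemma}

\begin{proof}
Let $B$ be a quotient of $V$. By Lemma~\ref{lem: Bogomolov}, applied separately to the parts of slope zero and of negative slope, we have $f_t(H^{-1}B)\le2\delta(V)^2$. The sheaf $H^0B$ has bounded $r$. It therefore suffices to bound $s(G)$ from above, where $G$ is the kernel of $H^0V\to H^0B$.

We have $\chi(G_{\le1})\le h^0(H^0V)$. The sheaf $G/G_{\le1}$ embeds in $H^0V/(H^0V)_{\le1}$, so its rank and maximal slope are bounded. Its $\delta$ is bounded below, because $\delta(H^0B)\le\delta(V)$. So all of its HN slopes are bounded, and Lemma~\ref{lem: Bogomolov}(1) bounds its $s$ from above.

Thus $f_t$ is bounded below on quotients and above on subobjects. The finite HN slopes of $V$ are then bounded, and part (1) applies.
\end{proof}

We prove constructibility by induction on $\delta$. The semistable objects of class $\gamma$ lie in an open substack of finite type in the stack of objects of $\cA$, and all objects of class $\gamma$ in $\cA$ are vertical.

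An object $V$ has a nonzero subobject in $\cB_0$ if and only if $H^{-1}(V)$ has a subsheaf of slope zero or $\Hom(\O_y,V)\ne0$ for some point $y$. This is a constructible condition. By Lemma~\ref{lem: slopes}, the remaining unstable objects are iterated extensions of semistable objects of smaller $\delta$, with decreasing slopes, in finitely many classes. They form a constructible set by induction. Hence the semistable objects do too.

Let $J_t(\gamma)$ denote their generalized Donaldson--Thomas invariant.

\subsection{Independence of $t$}
Fix $t_0>1$, a slope $\nu$, and a bound on $\delta$. Let $\cC$ be the category of $\nu_{t_0}$-semistable objects of slope $\nu$. By part (1) and Lemma~\ref{lem: slopes}, only finitely many classes occur in the rest of this paragraph. So for $t$ close to $t_0$, every strict inequality between their $\nu_{t_0}$-slopes also holds for $\nu_t$. This has two consequences. First, a $\nu_t$-semistable object with $\nu_{t_0}=\nu$ lies in $\cC$, since otherwise its first $\nu_{t_0}$-HN factor would destabilize it. Second, the first $\nu_t$-HN factor of an object of $\cC$ has $\nu_{t_0}=\nu$. By iteration, so do all its $\nu_t$-HN factors.

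Hence $1_\cC$ is an ordered product of elements defined by $\nu_t$-semistable objects. Take logarithms and integrate. All commutators integrate to zero, because the Euler form vanishes on $\cV$. We get $J_t(\gamma)=J_{t_0}(\gamma)$. So $J_t(\gamma)$ is locally constant, and hence constant, on $(1,\infty)$.

\subsection{The case $r>0$}
We show that for $t\gg0$ the $\nu_t$-semistable objects of class $\gamma$ are the Gieseker semistable sheaves. Note that $\nu_t(\gamma)\to-\infty$.

Let $V$ be $\nu_t$-semistable. By part (1) it is a sheaf once $t$ is large. Moreover
\[
s\le\nu_t(\gamma)\,\delta(V_{\le1})+2\delta^2 .
\]
So for large $t$ we have $\delta(V_{\le1})=0$, and then $V_{\le1}=0$. Thus $V$ is pure with positive HN slopes, and it lies in a bounded family independent of $t$. The Gieseker HN factors in this family have finitely many classes. For large $t$, a Gieseker unstable member is destabilized by its first factor. So $V$ is Gieseker semistable.

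Conversely, suppose $V$ is Gieseker semistable but not $\nu_t$-semistable. Its last HN factor $B$ has $\nu_t(B)<\nu_t(\gamma)<0$. By part (1) it is a sheaf for large $t$, and hence a quotient sheaf of $V$. The inequality $\nu_t(B)<\nu_t(\gamma)$ reads
\[
t\,\big(r(B)\,\delta-r\,\delta(B)\big)>s(B)\,\delta-s\,\delta(B).
\]
The right side is bounded below independently of $t$, by Lemma~\ref{lem: slopes} at $t=1$. The bracket is an integer $\le0$, by $\mu$-semistability. So for large $t$ the bracket is zero, and then the inequality contradicts Gieseker semistability. This proves $J_t(\gamma)=J(\gamma)$ for $r>0$.

\subsection{The case $r<0$}
The functor $\DD=R\mathcal Hom(-,\O_X)[2]$ sends the class $(r,\alpha,s)$ to $(-r,\alpha,-s)$. Let $\cB^\circ$ be the right orthogonal of $\cB_0$ in $\cB$. We claim that
\[
\DD(\cB)=\langle\cB^\circ,\cB_0[-1]\rangle .
\]
Both sides are hearts, so it suffices to check the inclusion on generators of $\cB$.

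A point $\O_y$ goes to $\O_y[-1]$, and a pure one dimensional sheaf goes to another one. Let $A$ be $\mu$-semistable of pure dimension two. Then $H^{-1}(\DD A)$ is semistable of slope $-\mu(A)$, the sheaf $H^0(\DD A)$ is zero dimensional, and $\Hom(\O_y,\DD A)=\Hom(A,\O_y[-1])=0$. Hence:
\begin{itemize}
\item if $\mu(A)>0$, then $\DD A\in\cB^\circ$;
\item if $\mu(A)=0$, then $\DD(A[1])\in\cB_0[-1]$;
\item if $\mu(A)<0$, then $\DD(A[1])$ is an extension of an object of $\cB_0[-1]$ by an object of $\cB^\circ$.
\end{itemize}
This proves the claim.

Since $\DD$ preserves $\delta$, it maps $\cB_0$ onto $\cB_0[-1]$. It therefore restricts to an exact duality of $\cB^\circ$, and it changes the sign of $\nu_t$. So it preserves semistability. It also induces an automorphism of $\mathfrak M$ and reverses Hall products. Thus $J_t(r,\alpha,s)=J_t(-r,\alpha,-s)$, which completes the proof of Proposition~\ref{prop: vertical}. \qed

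\appendix
\section{Three facts about sheaves}

\subsection{Proof of Lemma~\ref{lem: Bogomolov}}
First let $A$ be $\mu$-stable. It is simple, so it is a torsion free sheaf on a single fiber $S$. Let $g:\widetilde S\to S$ be the minimal resolution, which is a K3 surface, and let $\widetilde A$ be $g^*A$ modulo torsion. This sheaf is stable for the nef and big class $g^*H$, so it is simple. Riemann--Roch and the Hodge index theorem give
\[
2r\,s(\widetilde A)-2\le c_1(\widetilde A)^2\le\delta^2/a .
\]

Locally over $S$, the sheaf $\widetilde A$ is a quotient of a trivial bundle. Since nodes are rational singularities, $R^1g_*\widetilde A=0$. Also $A\subset g_*\widetilde A$ has finite colength. So $s(A)\le s(\widetilde A)$, and we obtain
\[
s\le\frac1r\Big(\frac{\delta^2}{2a}+1\Big).
\]
Summing over stable factors gives the inequalities in (1) and (2).

Suppose $\delta=0$ and $s=r$ in (1). Then each stable factor has $r=s=1$, so it has $\chi=2$. By Serre duality it has a nonzero map from $\O_S$ or to $\O_S$. Such a map is injective, and it is an isomorphism because the Hilbert polynomials agree. Finally, an iterated extension of such sheaves is pulled back from $\PP^1$, because $R^1\pi_*\O_X=0$. \qed

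\subsection{Proof of Lemma~\ref{lem: noetherian}}
Let $W_1\subset W_2\subset\dotsb\subset E$ be a chain of vertical subobjects. We may replace $E$ by $E/W_i$ at will. Since $\delta(W_i)\le\delta(E)$, we may assume that all $W_i$ lie in $\cB_0$.

The chains $H^{-1}(W_i)\subset H^{-1}(E)$ and $H^0(E)\twoheadrightarrow H^0(E/W_i)$ stabilize. After another replacement, each $W_i$ is a zero dimensional sheaf and there are exact sequences
\[
0\to H^{-1}(E)\to H^{-1}(E/W_i)\to W_i\to0 .
\]
The middle term has no zero dimensional subsheaf. So the length of $W_i$ is at most that of the local cohomology $\bigoplus_yH^1_y(H^{-1}E)$. This length is finite, because $H^{-1}(E)\in\cN$ has no associated points of dimension $\le1$. \qed

\subsection{Openness of $\cA$}
By \cite[Theorem~A.8]{AB}, it suffices to show that membership in $\cP$ and in $\cN$ is an open condition in flat families of sheaves.

The conditions $\dim G\le2$ and $\ch_1(G)\cdot F\cdot H=0$ are locally constant. A sheaf satisfying them lies outside $\cP$ exactly when it has a two dimensional quotient with $\delta\le0$. A sheaf lies outside $\cN$ exactly when it has either a nonzero subsheaf of dimension $\le1$, or a subsheaf with $\ch_1\in\ZZ_{>0}F$ and $\delta>0$.

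Over a base of finite type, the quotient or subsheaf may be taken from the torsion and HN filtrations. So finitely many Chern characters suffice. Properness of the relative Quot scheme then shows that both bad loci are closed.

\end{document}
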